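\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title[Non-preservation of concavity by the heat flow]
{A short proof of the non-preservation of concavity by the
Dirichlet heat flow on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishige, Takatsu, and Tokunaga showed that a totally convex domain of a
Riemannian manifold is flat if its Dirichlet heat flow preserves some
concavity property. We give a short proof of a stronger statement: near any
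point of nonzero curvature there is an explicit convex set whose
characteristic function instantly loses quasi-concavity under the flow.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, assumed to be
complete, connected, and without boundary. Let $\Omega\subset M$ be a non-empty
domain which is \emph{totally convex}, meaning that it contains every minimal
geodesic of $M$ with endpoints in $\Omega$. For a nonnegative
$\phi\in L^\infty(\Omega)$, we write $e^{t\Delta_\Omega}\phi$ for the minimal
nonnegative solution of
\begin{equation}\tag{H}\label{eq:H}
\begin{dcases}
\partial_t u=\Delta u & \text{in }\Omega\times(0,\infty),\\
u=0 & \text{on }\partial\Omega\times(0,\infty)
      \text{ if }\partial\Omega\ne\emptyset,\\
u(\cdot,0)=\phi & \text{in }\Omega,
\end{dcases}
\end{equation}
and refer to it as the \emph{Dirichlet heat flow} (DHF) in $\Omega$.

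By the work of Brascamp and Lieb~\cite{BL}, DHF in a convex domain of
$\mathbb{R}^n$ takes log-concave functions to log-concave functions. Ishige,
Salani, and Takatsu~\cite{IST2} determined which other notions of concavity
have this property. Curvature changes the picture. Shih~\cite{Shih}
constructed a convex domain of the hyperbolic plane whose first Dirichlet
eigenfunction has a non-convex superlevel set, and Ishige, Takatsu, and
Tokunaga~\cite{ITT} proved that a single point of nonzero curvature in $\Omega$
rules out the preservation of every concavity property. The purpose of this
paper is to give a short and direct proof of their theorem.

To state it, we need the following notions from \cite{IST2,ITT}.

\begin{definition}\label{def:1.1}
Let $a\in(0,\infty]$. A strictly increasing function
$F\colon[0,a)\to[-\infty,\infty)$ is \emph{admissible} if it is continuous on
$(0,a)$ and $F(0)=-\infty$. Let $f$ be a nonnegative function on $\Omega$.
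\begin{enumerate}
\item $f$ is \emph{$F$-concave} if $f<a$ and
\[
F(f(c_\tau))\ge(1-\tau)F(f(c_0))+\tau F(f(c_1)),\qquad 0<\tau<1,
\]
along every minimal geodesic $c\colon[0,1]\to\Omega$.
\item $f$ is \emph{quasi-concave} if $f(c_\tau)\ge\min\{f(c_0),f(c_1)\}$ for
$0<\tau<1$ along every such geodesic with $f(c_0),f(c_1)>0$. It is
\emph{$\infty$-concave} if the same holds with $\max$ in place of $\min$.
\item An \emph{$\overline F$-concavity} is any one of the properties in (1)
and~(2). Its \emph{weak} version requires the inequality, for each pair of
endpoints, only along at least one minimal geodesic joining them.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:1.2}
One of these properties is \emph{preserved by DHF in $\Omega$} if it passes
from every bounded $\phi$ having it to $e^{t\Delta_\Omega}\phi$ for all $t>0$.
\end{definition}

\begin{theorem}[{\cite[Theorems~1.4 and~4.2]{ITT}}]\label{thm:1.3}
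Suppose that DHF in $\Omega$ preserves an $\overline F$-concavity or a weak
$\overline F$-concavity. Then all sectional curvatures vanish at every point
of~$\Omega$.
\end{theorem}

We deduce Theorem~\ref{thm:1.3} from one counterexample which serves for all
$\overline F$-concavities at once. A set is called \emph{strongly convex} if
any two of its points are joined by exactly one minimal geodesic of $M$, and
this geodesic stays in the set. We write $\one_K$ for the characteristic
function of $K$.

\begin{theorem}\label{thm:1.4}
Suppose that some tangent plane at a point $o\in\Omega$ has nonzero sectional
curvature. Then there exist a strongly convex open set $K\Subset\Omega$ and a
geodesic $c\colon[0,1]\to\Omega$, which is the only minimal geodesic between
its endpoints, such that $u(\cdot,t)=e^{t\Delta_\Omega}\one_K$ satisfies
\begin{equation}\label{eq:1.1}
u(c_{1/2},t)<\min\{u(c_0,t),u(c_1,t)\}
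\end{equation}
for all sufficiently small $t>0$.
\end{theorem}

Thus an initial datum with the strongest concavity property can immediately
lose even the weakest one. This cannot happen in a convex domain of
$\mathbb{R}^n$, where $e^{t\Delta_\Omega}\one_K$ is log-concave for every
convex set $K$.

The only earlier proof of Theorem~\ref{thm:1.3} known to us is the one
in~\cite{ITT}. It passes to $\mathbb{R}^n$ by approximation and blow-up,
reduces the problem to log-concavity by the classification in~\cite{IST2}, and
then, following a method of Chau and Weinkove~\cite{CW}, differentiates
$\Hess\log u$ at $t=0$ for a carefully tuned quartic polynomial $\log\phi$.
We need none of these steps. Our strategy is as follows. For small $t$, the
function $e^{t\Delta_\Omega}\one_K$ orders points near $\partial K$ in the
same way as the signed distance $\rho$ to $\partial K$
(Proposition~\ref{prop:3.1}). It is therefore enough to find a convex $K$ for
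which $\rho$ has a strict local minimum along some geodesic close to
$\partial K$. In normal coordinates $\xi$ at $o$ we take
\[
K=\{\xi^n>A|\xi|^3\}
\]
with $A$ large. The cubic term makes $K$ convex but leaves the second
fundamental form of $\partial K$ equal to zero at $o$ (Lemma~\ref{lem:4.1}).
The Jacobi equation then yields the geodesic. It lies just outside $K$ if the
curvature is positive, and just inside $K$ if it is negative.

Several of these ideas have precedents. Characteristic functions of convex
sets are used as test data for $F$-concavity in \cite{IST1} and
\cite[Section~3]{ITT}, and a concave function whose Hessian degenerates at $o$
is the starting point of \cite[Section~4]{ITT}. The principle that distance
governs short-time heat flow is due to Varadhan~\cite{Var}. For its application
to level surfaces, and for barriers made from a one-dimensional profile and the
distance function, see Magnanini and Sakaguchi~\cite{MS1,MS2}.
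Proposition~\ref{prop:3.1} is an elementary instance of this principle, which
we prove directly. The effect of curvature on parallel hypersurfaces is
classical. In particular, Khajehpour and Pouryayevali~\cite[Theorem~3.1]{KP}
showed that, in positive curvature, the distance from a convex set is not
convex if the boundary of the set contains a geodesic segment. For generic
metrics in dimension $n\ge3$, no convex set with $C^1$ boundary has such a
segment, by Lytchak and Petrunin~\cite{LP}. Flatness of $\partial K$ at the
single point $o$ is our substitute.

Section~\ref{sec:2} contains two standard lemmas, with proofs.
Section~\ref{sec:3} compares DHF with the signed distance. In
Section~\ref{sec:4} we construct $K$ and prove both theorems.

\section{Preliminary}\label{sec:2}
We write $D$ for the Levi-Civita connection, and $\nabla$, $\Hess$, $\Delta$
for the gradient, the Hessian, and the Laplacian of $M$. Besides normal
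coordinates and Jacobi fields, we use Whitehead's theorem that all sufficiently
small balls about a given point are strongly convex (see~\cite{Sakai}).

For square integrable data, the minimal solution of \eqref{eq:H} is given by
the Dirichlet heat semigroup, which we also denote by $e^{t\Delta_\Omega}$.
This is a strongly continuous semigroup of linear contractions of
$L^2(\Omega)$ whose generator agrees with $\Delta$ on $C^2_c(\Omega)$. For
$t>0$ and $f\in L^2(\Omega)$, the function $e^{t\Delta_\Omega}f$ is smooth in
$\Omega$, and
\begin{equation}\label{eq:2.1}
f\ge-\eta\quad\text{implies}\quad e^{t\Delta_\Omega}f\ge-\eta
\end{equation}
for every constant $\eta\ge0$ (see \cite[Chapters~4, 5, 7, and~8]{Gri}). We
use the comparison principle in the following form.

\begin{lemma}\label{lem:2.1}
Let $w\in C^{2,1}(\Omega\times(0,T])$. Assume that the functions $w(\cdot,t)$
are supported in a fixed compact subset of $\Omega$ and converge to $\phi$ in
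$L^2(\Omega)$ as $t\to+0$. If $(\partial_t-\Delta)w\ge-\eta$ for a constant
$\eta\ge0$, then $w(\cdot,T)\ge e^{T\Delta_\Omega}\phi-\eta T$ in $\Omega$.
\end{lemma}

\begin{proof}
For $0<\sigma<T$, Duhamel's formula and \eqref{eq:2.1} give
\[
w(\cdot,T)-e^{(T-\sigma)\Delta_\Omega}w(\cdot,\sigma)
=\int_\sigma^T e^{(T-t)\Delta_\Omega}
 \bigl[(\partial_t-\Delta)w(\cdot,t)\bigr]\,dt\ge-\eta T.
\]
Letting $\sigma\to+0$ proves the claim almost everywhere, and hence everywhere
by continuity.
\end{proof}

Next, let $K\Subset\Omega$ be a non-empty open set with $C^2$ boundary and
inward unit normal $N$. Define the signed distance and the normal exponential
map by
\[
\rho\coloneqq
\begin{cases}
\dist(\cdot,\partial K)&\text{in }K,\\
-\dist(\cdot,\partial K)&\text{in }M\setminus K,
\end{cases}
\qquad
E(p,s)\coloneqq\exp_p(sN(p)),
\]
where $p\in\partial K$ and $s\in\mathbb{R}$. The next lemma is well known; see
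Foote~\cite{Foote} for the Euclidean case. We include the proof because the
boundary is only assumed to be $C^2$.

\begin{lemma}\label{lem:2.2}
There exists $\delta>0$ such that $U\coloneqq\{|\rho|<4\delta\}$ is contained
in $\Omega$, $\rho\in C^2(U)$, $|\nabla\rho|=1$ in $U$, and
\begin{equation}\label{eq:2.2}
\rho(E(p,s))=s,\qquad\nabla\rho(E(p,s))=\partial_sE(p,s)
\end{equation}
for $p\in\partial K$ and $|s|<4\delta$.
\end{lemma}

\begin{proof}
Since $N$ is $C^1$ and the geodesic flow is smooth, both $E$ and $\partial_sE$
are $C^1$. On the compact set $\partial K\times\{0\}$ the map $E$ is injective
and has invertible differential. Hence, for small $\delta$, it is a $C^1$
diffeomorphism of $\partial K\times(-4\delta,4\delta)$ onto an open subset of
$\Omega$, which clearly lies in $U$. Conversely, a shortest geodesic from
$\partial K$ to a point $q\in U$ leaves $\partial K$ orthogonally and does not
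meet it again, so $q=E(p,\rho(q))$ for some $p\in\partial K$. Thus the image is
$U$, the first identity in \eqref{eq:2.2} holds, and $\rho\in C^1(U)$. The
function $\rho$ is $1$-Lipschitz and has derivative $1$ along the unit vector
$\partial_sE$, which gives the second identity. Consequently
$\nabla\rho=(\partial_sE)\circ E^{-1}$ is a unit vector field of class $C^1$.
\end{proof}

\section{Short-time behavior of DHF}\label{sec:3}
In this section $K$, $\rho$, $\delta$, and $U$ are as in Lemma~\ref{lem:2.2}.
No convexity is needed.

\begin{proposition}\label{prop:3.1}
Let $u(\cdot,t)=e^{t\Delta_\Omega}\one_K$. If
$-\delta<\rho(p)<\rho(q)<\delta$, then $u(p,t)<u(q,t)$ for all sufficiently
small $t>0$.
\end{proposition}

\begin{proof}
We compare $u$ with the one-dimensional solution
\[
h(r,t)\coloneqq(4\pi t)^{-1/2}\int_{-\infty}^r e^{-s^2/(4t)}\,ds,
\]
which satisfies $h_t=h_{rr}$ and
\begin{equation}\label{eq:3.1}
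h_r(r,t)=(4\pi t)^{-1/2}e^{-r^2/(4t)},\qquad
|h(r,t)-\one_{(0,\infty)}(r)|\le e^{-r^2/(4t)}.
\end{equation}
Choose $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$\{|\rho|\le3\delta\}$, and $C>0$ with $|\Delta\rho|\le C$ on $\supp\zeta$.
Set
\[
w_\pm\coloneqq\zeta\,h(\rho\pm Ct,t)+(1-\zeta)\one_K .
\]
Since $\zeta=1$ near $\partial K$, these functions belong to
$C^{2,1}(\Omega\times(0,\infty))$. They vanish outside
$\overline K\cup\supp\zeta$ and tend to $\one_K$ in $L^2(\Omega)$ as $t\to+0$,
by dominated convergence. Using $|\nabla\rho|=1$, we find
\[
(\partial_t-\Delta)w_\pm
=\zeta\,(\pm C-\Delta\rho)\,h_r
-2h_r\,g(\nabla\zeta,\nabla\rho)-(h-\one_K)\Delta\zeta,
\]
where $h$ and $h_r$ are evaluated at $(\rho\pm Ct,t)$. The first term on the
right is nonnegative for $w_+$ and nonpositive for $w_-$. The other two terms
vanish unless $|\rho|\ge3\delta$. If $|\rho|\ge3\delta$ and $Ct\le\delta$, then
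$\rho\pm Ct$ has the sign of $\rho$ and modulus at least $2\delta$. By
\eqref{eq:3.1}, these two terms are therefore $O(t^{-1/2}e^{-\delta^2/t})$ as
$t\to+0$, uniformly in $\Omega$. Hence there is $t_0\in(0,1)$ such that
\[
(\partial_t-\Delta)(\pm w_\pm)\ge-e^{-\delta^2/(2t)}
\quad\text{in }\Omega\times(0,t_0].
\]
As $e^{-\delta^2/(2t)}$ increases with $t$, Lemma~\ref{lem:2.1} applies to
$w_+$ and to $-w_-$ with any $T\le t_0$ and $\eta=e^{-\delta^2/(2T)}$. It gives
\[
h(\rho-Ct,t)-e^{-\delta^2/(2t)}\le u\le h(\rho+Ct,t)+e^{-\delta^2/(2t)}
\]
in $\{|\rho|\le3\delta\}\times(0,t_0]$. For small $t$ we have
$-\delta<\rho(p)+Ct<\rho(q)-Ct<\delta$, and so
\begin{align*}
u(q,t)-u(p,t)
&\ge h(\rho(q)-Ct,t)-h(\rho(p)+Ct,t)-2e^{-\delta^2/(2t)}\\
&\ge\frac{\rho(q)-\rho(p)-2Ct}{\sqrt{4\pi t}}\,e^{-\delta^2/(4t)}
   -2e^{-\delta^2/(2t)}.
\end{align*}
The last expression is positive for all sufficiently small $t>0$.
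\end{proof}

\section{Proofs of Theorems~\ref{thm:1.3} and~\ref{thm:1.4}}\label{sec:4}
We begin with a convex set whose boundary is flat at a prescribed point.

\begin{lemma}\label{lem:4.1}
Let $o\in\Omega$ and let $e_1,\dots,e_n$ be an orthonormal basis of $T_oM$.
There is a strongly convex open set $K\Subset\Omega$ with $C^2$ boundary such
that $o\in\partial K$ and the inward unit normal $N$ satisfies
\[
N(o)=e_n,\qquad D_vN=0\quad\text{for all }v\in T_o\partial K.
\]
\end{lemma}

\begin{proof}
Let $\xi=(\xi^1,\dots,\xi^n)$ be the normal coordinates at $o$ associated with
the basis. The Christoffel symbols vanish at $o$, so $\Hess\xi^n=0$ and
$\Hess|\xi|^2=2g$ there. Hence we can choose $L>0$ and a strongly convex
coordinate ball $B=\{|\xi|<r\}\subset\Omega$ such that
\[
\Hess\xi^n\le L|\xi|\,g,\qquad\Hess|\xi|^2\ge g\qquad\text{in }B.
\]
The function $|\xi|^3$ is $C^2$, and its gradient and Hessian vanish at $o$.
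Away from $o$, the chain rule gives
\[
\Hess|\xi|^3=\tfrac32|\xi|\Hess|\xi|^2+3|\xi|\,d|\xi|\otimes d|\xi|
\ge|\xi|\,g.
\]
Fix $A>\max\{L,r^{-2}\}$ and set
\[
\psi\coloneqq\xi^n-A|\xi|^3,\qquad K\coloneqq\{p\in B\mid\psi(p)>0\}.
\]
Then $\Hess\psi\le0$ in $B$, so $K$ is strongly convex. Since $\psi\ge0$ forces
$|\xi|\le A^{-1/2}<r$, we have $K\Subset B$. Moreover,
\begin{equation}\label{eq:4.1}
\psi(o)=0,\qquad\nabla\psi(o)=e_n,\qquad\Hess\psi|_o=0.
\end{equation}
In particular, $\psi$ takes positive values. Any critical point of the concave
function $\psi$ is a maximum point in $B$, so $0$ is a regular value. Thus
$\partial K=\{\psi=0\}$ is a $C^2$ hypersurface with
$N=\nabla\psi/|\nabla\psi|$, and the remaining assertions follow
from~\eqref{eq:4.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.4}]
Choose an orthonormal basis $e_1,\dots,e_n$ of $T_oM$ such that the plane
spanned by $e_1$ and $e_n$ has sectional curvature $\kappa\ne0$. Take $K$ from
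Lemma~\ref{lem:4.1}, and let $\rho$, $E$, and $\delta$ be as in
Lemma~\ref{lem:2.2}. Let $\sigma\mapsto p_\sigma$ be a $C^1$ curve in
$\partial K$ which passes through $o$ at $\sigma=0$ with velocity $e_1$. Then
\[
J(s)\coloneqq\partial_\sigma E(p_\sigma,s)\big|_{\sigma=0}
\]
is the Jacobi field along $\gamma(s)\coloneqq\exp_o(se_n)$ with
\[
J(0)=e_1,\qquad J'(0)=D_{e_1}N=0.
\]
Indeed, $(J(s),J'(s))$ is the image of $(e_1,D_{e_1}N)$ under the differential
of the geodesic flow, so the $C^1$ regularity of $N$ suffices here.
Differentiating the two identities \eqref{eq:2.2} along $p_\sigma$, we obtain
\[
g(\nabla\rho,J(s))=0,\qquad D_{J(s)}\nabla\rho=J'(s).
\]
The Jacobi equation gives $g(J''(0),J(0))=-\kappa$. Since $J'(0)=0$, it follows
that
\[
\Hess\rho\,(J(s),J(s))=g(J'(s),J(s))=-\kappa s+O(s^2)\quad\text{as }s\to0.
\]
Fix $s\in(-\delta,\delta)$ with $\kappa s<0$ and so small that this quantity is
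positive. Along the geodesic through $\gamma(s)$ with velocity $J(s)$, the
function $\rho$ then has zero first derivative and positive second derivative
at $\gamma(s)$. Hence, for small $\varepsilon>0$, the curve
\[
c_\tau\coloneqq\exp_{\gamma(s)}\bigl((2\tau-1)\varepsilon J(s)\bigr),
\qquad\tau\in[0,1],
\]
lies in $\{|\rho|<\delta\}\subset\Omega$, is the only minimal geodesic between
its endpoints, and satisfies
\[
\rho(c_{1/2})<\min\{\rho(c_0),\rho(c_1)\}.
\]
Proposition~\ref{prop:3.1} with $p=c_{1/2}$ and $q=c_0,c_1$ now
gives~\eqref{eq:1.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
Suppose that some sectional curvature on $\Omega$ is nonzero. Take $K$, $c$,
and $u$ from Theorem~\ref{thm:1.4}, and fix $t>0$ satisfying \eqref{eq:1.1}.
Consider any $\overline F$-concavity. Choose $b\in(0,a)$ if it is given by an
admissible function $F$ on $[0,a)$, and $b=1$ otherwise.

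The function $\phi\coloneqq b\one_K$ is $\overline F$-concave, and hence also
weakly $\overline F$-concave. Indeed, it is constant along any minimal geodesic
with both endpoints in $K$, and Definition~\ref{def:1.1} imposes no restriction
when $\phi$ vanishes at an endpoint. On the other hand,
$f\coloneqq e^{t\Delta_\Omega}\phi=b\,u(\cdot,t)$ takes values in $[0,b]$ and
\[
0\le f(c_{1/2})<\min\{f(c_0),f(c_1)\}.
\]
This violates both inequalities in Definition~\ref{def:1.1}\,(2). It also
violates the inequality in Definition~\ref{def:1.1}\,(1), because $F$ is
strictly increasing. As $c$ is the only minimal geodesic from $c_0$ to $c_1$,
the function $f$ is not even weakly $\overline F$-concave. So DHF in $\Omega$
preserves neither the given $\overline F$-concavity nor its weak version.
\end{proof}

\end{document}
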